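\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gin}{\Gamma^{\rm in}}
\newcommand{\Gout}{\Gamma^{\rm out}}
\newcommand{\bk}{\mathbf{k}}
\begin{document}

\title{Dissipative Chern insulators: An exact sum rule for Hall transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chern insulators can be stabilized by coupling lattice fermions to engineered reservoirs. For linear couplings of finite range the steady state is mixed, and its Hall conductance is in general not quantized. Shavit and Goldstein found an approximate plateau, and only when a strong Hamiltonian matched to the dissipation is present. Here we show that the deviation from quantization is determined exactly by the noise. The Hall current, plus an alternating series of its joint cumulants with the number of lost atoms, equals $Ce^2/h$ times the electric field, with $C$ an integer. We prove this sum rule at small but finite field, with disorder and weak interactions, and with geometric convergence that is uniform in the system size. It requires only that no particle be transmitted with certainty from the filling reservoir to the emptying one. For matched hopping this is equivalent to an open purity gap, so the rule holds throughout the topological phase, at every ratio of hopping to dissipation. For unmatched hopping and disorder we give an explicit sufficient condition. All terms refer to the unconditioned steady state.
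\end{abstract}
\maketitle

\section{Introduction}

A reservoir can be designed to drive a many-body system into a chosen state, including a topological one \cite{Diehl,Budich}. For Chern insulators this comes at a price. Jump operators that are linear in the fermions and have finite range cannot prepare a pure Chern state at a finite rate, although they can prepare a mixed state that is close to one and has a well-defined Chern number \cite{Goldstein}. One may then ask what this integer implies for transport.

Shavit and Goldstein \cite{SG} studied this question for the Hofstadter model. They found numerically that the Hall conductance is close to the Chern number when the system Hamiltonian is compatible with the dissipation and much stronger than it. For weak hopping, or for incompatible hopping, the relation was lost. Disorder and interactions were left open.

Quantized responses of Lindbladians are known in settings with pure steady states, where the current must include a dissipative part \cite{AFG,Albert,Tonielli}. For mixed states, response theory is well developed \cite{Talkington}, and recent work finds nonquantized Hall conductances that depend on the details of the bath \cite{Jiang,Fagerlund}. The integer of a mixed state has instead been obtained from other quantities: the response of an effective action to large gauge transformations \cite{HSD}, the phases of global operators \cite{Bardyn,Wawer}, equal-time counting statistics \cite{Mao,HD}, and the Berry curvature of the Liouvillian \cite{Yoshida}. Transport that is quantized at finite driving speed occurs in non-Hermitian pumps \cite{Fedorova,Hockendorf}. Such evolution is conditioned on the absence of quantum jumps, whose probability is exponentially small in area and time.

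In this work we obtain an exact relation between the Chern number and the transport of the mixed steady state itself. Let $G_0$ be the Hall conductance in units of $e^2/h$. Let $G_n$ be the field derivative of the joint cumulant of the Hall displacement with the $n$th factorial power of the number of lost atoms, per unit area and time. We show that
\begin{equation}
G_0-G_1+\frac{G_2}{2!}-\frac{G_3}{3!}+\dots=C. \label{eq:intro}
\end{equation}
For compatible hopping this holds at any hopping strength. Within explicit bounds it also holds for incompatible hopping and disorder, and it survives weak interactions. The proof combines the winding mechanism of Refs.~\cite{Fedorova,Hockendorf} with an analyticity property that connects the conditioned evolution to the ordinary steady state. Series of cumulants have been used before to extract entanglement entropies \cite{KL,Song} and channel occupancies \cite{Gong}. To our knowledge, Eq.~\eqref{eq:intro} is new.

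We define the model in Sec.~\ref{sec:model} and the cumulants in Sec.~\ref{sec:count}. Sec.~\ref{sec:top} introduces the gap condition and relates it to the topology of the steady state. In Sec.~\ref{sec:cond} we derive the sum rule and apply it to compatible and incompatible hopping, and we conclude in Sec.~\ref{sec:concl}. The Appendices contain the remaining proofs.

\section{Dissipative lattice model}\label{sec:model}

Consider fermions $a_i$ at positions $\mathbf r_i$ on an $L\times L$ torus, with $\hbar=e=1$. The Lindblad equation has Hamiltonian, loss operators and gain operators
\begin{equation}
H=\sum_{ij}h_{ij}a_i^\dagger a_j+U\sum_{i\ne j}v_{ij}a_i^\dagger a_i a_j^\dagger a_j,\qquad
O_\nu=\sum_i l_{\nu i}a_i,\qquad I_\nu=\sum_i g^*_{\nu i}a_i^\dagger .
\end{equation}
Each jump operator has a position $\mathbf r_\nu$, the site at which the reservoir takes or delivers the atom. The matrices $h,v,l,g$ have bounded entries and a finite range, smaller than $L/4$. The numbers of orbitals and jump operators per site are bounded. We call these the \emph{local bounds}. No translation symmetry is assumed, so any of the matrices may be disordered.

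A uniform vector potential $\bk$ acts on $h,l,g$ through Peierls phases,
\begin{equation}
h_{ij}(\bk)=e^{-i\bk\cdot(\mathbf r_i-\mathbf r_j)}h_{ij},\qquad
l_{\nu i}(\bk)=e^{-i\bk\cdot(\mathbf r_\nu-\mathbf r_i)}l_{\nu i},
\end{equation}
and likewise for $g$, with the shortest displacement on the torus. We write $\partial_x,\partial_y$ for derivatives with respect to $k_x,k_y$. An electric field $E$ along $x$ corresponds to $\bk(t)=\bk+Et\hat x$. Shifting $k_x$ or $k_y$ by $2\pi/L$ is a gauge transformation. As in Ref.~\cite{NTW}, we average over $\bk\in[0,2\pi/L]^2$, and we denote this average by an overline. For $U=0$ it describes the infinite lattice with an $L\times L$ unit cell.

Define
\begin{equation}
\Gout=l^\dagger l,\qquad \Gin=g^\dagger g,\qquad X=ih+\tfrac12(\Gout+\Gin).
\end{equation}
We assume a damping gap, $\Gout+\Gin\ge\gamma_d>0$ for all $\bk$. For $U=E=0$ the steady state matrix $P_{ij}=\langle a_j^\dagger a_i\rangle$ solves $XP+PX^\dagger=\Gin$. If $P$ has no eigenvalue $1/2$ for any $\bk$, the purity gap is open. The Chern number of the state is then that of the spectral projector on $P>1/2$.

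The scheme of Refs.~\cite{Goldstein,SG} is the special case
\begin{equation}
l=K\equiv\sqrt{\gamma^0}\,(\hat h-\mu^*),\qquad g=\sqrt\gamma . \label{eq:SG}
\end{equation}
Here $\hat h$ is the Hofstadter matrix with unit hopping, $\mu^*$ lies in its lowest band, and $\gamma$ is the refilling rate. Compatible hopping means $h=t_{\rm comp}\hat h$. Incompatible hopping means nearest-neighbor hopping $t_{\rm inc}$ without flux.

\section{Introducing counting fields}\label{sec:count}

We start from the empty lattice and run for a time $\tau$. Following the method of full counting statistics \cite{LLL,Landi}, we define the tilted generator
\begin{equation}
\mathcal L\rho=-i(H_+\rho-\rho H_-)+\sum_\nu\left(zO_{\nu+}\rho O_{\nu-}^\dagger+I_{\nu+}\rho I_{\nu-}^\dagger\right)-\tfrac12(\Lambda_+\rho+\rho\Lambda_-). \label{eq:tilt}
\end{equation}
Here $\Lambda=\sum_\nu(O_\nu^\dagger O_\nu+I_\nu^\dagger I_\nu)$, and $\pm$ means evaluation at $\bk(t)\pm\chi\hat y/2$. The physical evolution has $z=1$ and $\chi=0$. The generating function is
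\begin{equation}
F(z,\chi)={\rm Tr}\,\rho(\tau)\equiv\langle z^Ne^{-i\chi D}\rangle ,
\end{equation}
where $N$ is the number of lost atoms and $D$ is the total displacement along $y$.

To see the meaning of $D$, take a sample with open boundaries. There $\chi$ can be gauged onto the jumps and the final trace. This shows that $D$ is the sum of the $y$ coordinates of the atoms present at time $\tau$, plus those of the loss events, minus those of the gain events. On the torus, Eq.~\eqref{eq:tilt} is the definition.

The quantities we study are the Taylor coefficients $c_n$ of
\begin{equation}
J(z)=\lim_{\tau\to\infty}\frac{\overline{i\partial_\chi\ln F}\,\big|_{\chi=0}}{\tau L^2}
=\sum_{n\ge0}\frac{(z-1)^n}{n!}\,c_n . \label{eq:J}
\end{equation}
Per unit area and time, $c_0$ is $\langle D\rangle$, $c_1$ is the covariance $\langle\!\langle DN\rangle\!\rangle$, and $c_2$ is $\langle\!\langle DN^2\rangle\!\rangle-\langle\!\langle DN\rangle\!\rangle$. Each $c_n$ is a polynomial in unconditioned moments of order at most $n+1$. We set
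\begin{equation}
G_n=2\pi\,\partial_Ec_n\big|_{E=0}.
\end{equation}

Taking the trace of $i\partial_\chi\mathcal L\rho$ at $z=1$ gives the mean current density,
\begin{equation}
c_0=\frac1{L^2}\,\overline{\tr\left[(\partial_yh)P+V_lP-V_g(1-P)\right]},\qquad
V_l=\tfrac i2\left(l^\dagger\partial_yl-\partial_yl^\dagger\,l\right), \label{eq:c0}
\end{equation}
with $V_g$ defined in the same way and $P$ evaluated in the field. The first term is the coherent current used for the conductance in Ref.~\cite{SG}. The others describe atoms that change site as they pass to or from a reservoir. Such a current appears in Appendix B of Ref.~\cite{SG}, and its role in Lindblad response was stressed in Refs.~\cite{AFG,Albert,Jiang}. We keep it, so $G_0$ is the Hall conductance of the total current.

\section{Transmission and steady state topology}\label{sec:top}

The definitions in this section refer to $U=E=0$. With $R=(X-i\omega)^{-1}$, the amplitude for a particle to pass from the filling reservoir to the emptying one is $A=lRg^\dagger$. Our control parameter is the largest transmission probability,
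\begin{equation}
T=\sup_{\bk,\omega}\|A(\bk,\omega)\|^2 .
\end{equation}
Let $A'=gRl^\dagger$ and $A_0=1-gRg^\dagger$. The identities $R+R^\dagger=R^\dagger(\Gout+\Gin)R=R(\Gout+\Gin)R^\dagger$ give
\begin{equation}
A_0^\dagger A_0=1-A^\dagger A,\qquad A_0A_0^\dagger=1-A'A'^\dagger . \label{eq:unitarity}
\end{equation}
Hence $T\le1$. Since $A_0$ is square, also $\|A'\|=\|A\|$.

The evolution between jumps is governed by
\begin{equation}
Z=ih+\tfrac12(\Gout-\Gin),
\end{equation}
and $\det A_0=\det(Z-i\omega)/\det(X-i\omega)$. Therefore $T<1$ if and only if $Z(\bk)$ never has a purely imaginary eigenvalue. In that case let $Q(\bk)$ be the spectral projector of $Z$ on the eigenvalues with negative real part, and define the integer
\begin{equation}
C=\frac{i}{2\pi}\int_{[0,2\pi/L]^2}d^2k\,\tr Q[\partial_xQ,\partial_yQ]. \label{eq:C}
\end{equation}

This is the Chern number of the mixed steady state in the following two situations.

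(i) Suppose $h$, $\Gin$ and $\Gout$ commute. A common eigenmode has occupation $n=\gamma^{\rm in}/(\gamma^{\rm in}+\gamma^{\rm out})$ and peak transmission $4n(1-n)$. Thus
\begin{equation}
T=\max 4n(1-n), \label{eq:Tcomp}
\end{equation}
and $T<1$ is equivalent to an open purity gap. Moreover, $Q$ projects on the modes with $n>1/2$.

(ii) Suppose only that $T<1/2$. Then $P$ has no eigenvalue in $(T,1-T)$, and its Chern number is $C$. This is proved in Appendix~\ref{app:purity}.

\section{Conductance}\label{sec:cond}

\subsection{The sum rule}

Our main result is the following.

\emph{Assume $T<1$, and fix $\vartheta$ with $T<\vartheta<1$. There are constants $E_0,U_0,B>0$, depending only on $\vartheta$, $T$, $\gamma_d$ and the local bounds, such that for $|E|\le E_0$ and $|U|\le U_0$ the cumulant rates $c_n$ exist and satisfy}
\begin{equation}
\sum_{n=0}^\infty\frac{(-1)^n}{n!}\,c_n=\frac{C}{2\pi}\,E . \label{eq:main}
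\end{equation}
\emph{The coefficients $G_n$ exist as well, and for every $m\ge0$,}
\begin{equation}
\left|\sum_{n=0}^m\frac{(-1)^n}{n!}\,G_n-C\right|\le B\,\vartheta^{m+1}. \label{eq:error}
\end{equation}

The constants do not depend on $L$ or on the disorder configuration. Although the individual $c_n$ are in general nonlinear in $E$, their sum has no correction in either $E$ or $U$.

The derivation has two parts. First, Appendices~\ref{app:prop} and \ref{app:tree} show that the limit \eqref{eq:J} is uniform in the disk
\begin{equation}
|1-z|<1/\vartheta, \label{eq:disk}
\end{equation}
and that $J$ and $\partial_EJ$ are analytic and uniformly bounded there. This disk contains $z=0$. The left side of Eq.~\eqref{eq:main} is therefore $J(0)$, and Eq.~\eqref{eq:error} follows from Eq.~\eqref{eq:main} by Cauchy's estimates for $\partial_EJ$.

Second, we evaluate $J(0)$. Appendix~\ref{app:tree} shows that it is independent of $U$, and that
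\begin{equation}
J(0)=\frac1{L^2}\,{\rm Im}\,\overline{\tr(\partial_yZ\,Q_E)} . \label{eq:J0}
\end{equation}
Here $Q_E(\bk)$ projects on the initial values of solutions of $\dot f=-Z(\bk(t))f$ that decay as $t\to-\infty$, along those that decay as $t\to+\infty$. It is smooth in $\bk$, periodic up to the gauge transformation, continuous in $E$, and equal to $Q$ at $E=0$. It therefore has Chern number $C$. Both subspaces are carried along by the evolution, so
\begin{equation}
E\,\partial_xQ_E=-[Z,Q_E] \label{eq:transport}
\end{equation}
holds exactly. Any projector obeys $\partial_yQ_E=[Q_E,[Q_E,\partial_yQ_E]]$. Hence
\begin{equation}
\tr(Z\,\partial_yQ_E)=\tr\big([Z,Q_E][Q_E,\partial_yQ_E]\big)=E\,\tr Q_E[\partial_xQ_E,\partial_yQ_E].
\end{equation}
The function $\tr(ZQ_E)$ is periodic, so we may integrate Eq.~\eqref{eq:J0} by parts. Using Eq.~\eqref{eq:C},
\begin{equation}
J(0)=-\frac{E}{(2\pi)^2}\,{\rm Im}\,(-2\pi iC)=\frac{CE}{2\pi},
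\end{equation}
which is Eq.~\eqref{eq:main}. If the displacement is counted along the field instead, the same steps give $\tr Q_E[\partial_xQ_E,\partial_xQ_E]=0$. The longitudinal series therefore sums to zero.

\subsection{Compatible hopping}\label{sec:comp}

Take the model \eqref{eq:SG} with $h=t_{\rm comp}\hat h$. By Eq.~\eqref{eq:Tcomp}, the sum rule holds whenever the purity gap is open, for every $t_{\rm comp}$ including zero.

For $U=0$ and bands that do not touch, such as those at flux $1/7$, all terms can be found explicitly. Let $\epsilon_\lambda(\bk)$ be the eigenvalues of $K$, so that $n_\lambda=\gamma/(\gamma+\epsilon_\lambda^2)$. Put $\zeta=t_{\rm comp}/\sqrt{\gamma^0}$ and $u=1-z$, and define
\begin{equation}
\kappa_\lambda=\tfrac12(\gamma+\epsilon_\lambda^2)\sqrt{1-4un_\lambda(1-n_\lambda)},\qquad
\xi_\lambda^\pm=\kappa_\lambda\pm\tfrac12(\epsilon_\lambda^2-\gamma),\qquad
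n_\lambda(z)=\frac{\xi^-_\lambda}{2\kappa_\lambda}.
\end{equation}
For a pair of bands write $\Delta=\epsilon_\lambda-\epsilon_\mu$ and $\Sigma=\kappa_\lambda+\kappa_\mu$. Their contribution to the Berry curvature is
\begin{equation}
\Omega_{\lambda\mu}=\frac{i}{\Delta^2}\left[(\partial_xK)_{\lambda\mu}(\partial_yK)_{\mu\lambda}-(\partial_yK)_{\lambda\mu}(\partial_xK)_{\mu\lambda}\right].
\end{equation}
In this subsection $G_n$ denotes the part that is antisymmetric in the directions of field and displacement, which obeys the same sum rule. Appendix~\ref{app:comp} gives
\begin{align}
\sum_n\frac{(z-1)^n}{n!}G_n&=\int\frac{d^2k}{2\pi}\sum_{\lambda<\mu}\Omega_{\lambda\mu}\,w_{\lambda\mu}(z), \label{eq:Gz}\\
w_{\lambda\mu}(z)&=n_\lambda(z)-n_\mu(z)-\frac{\Sigma}{\Sigma^2+\zeta^2\Delta^2}\sum_{s=\pm}
\frac{s\,(\xi_\lambda^{-s}-\xi_\mu^{-s})(\xi^s_\lambda\xi^s_\mu+z\gamma\epsilon_\lambda\epsilon_\mu)}{4\kappa_\lambda\kappa_\mu}, \label{eq:w}
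\end{align}
where the integral is over the magnetic Brillouin zone.

At $z=0$ one of $\xi^\pm_\lambda$ vanishes for each band. The last term of Eq.~\eqref{eq:w} is then zero, and $n_\lambda(0)$ is $0$ or $1$. This confirms the sum rule by direct calculation. In the disk \eqref{eq:disk} we have $|\Sigma/(\Sigma^2+\zeta^2\Delta^2)|\le1/{\rm Re}\,\Sigma$, and ${\rm Re}\,\kappa_\lambda$ is bounded away from zero. For this model, Eq.~\eqref{eq:error} therefore holds with $B$ independent of $t_{\rm comp}$.

At $z=1$ we obtain the weight that determines the conductance,
\begin{equation}
w_{\lambda\mu}(1)=(n_\lambda-n_\mu)\,\frac{\zeta^2\Delta^2+\frac12\Sigma\Delta^2}{\Sigma^2+\zeta^2\Delta^2},\qquad
\Sigma=\gamma+\tfrac12(\epsilon_\lambda^2+\epsilon_\mu^2). \label{eq:w1}
\end{equation}
The term $\zeta^2\Delta^2$ in the numerator comes from the coherent current. It is the bulk counterpart of the crossover seen in Ref.~\cite{SG}, from a $t_{\rm comp}^2$ law to a plateau. The other term comes from $V_l$, and it nearly makes up the difference.

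To see this, suppose the lowest band has $n_1\ge1-\eta$ and all others have $n_\mu\le\eta$, with $\eta<1/2$. The fraction in Eq.~\eqref{eq:w1} lies in $[0,2]$ and differs from $1$ by at most $|\gamma+\epsilon_\lambda\epsilon_\mu|/\Sigma$. For $\lambda=1$ this is at most $2n_\mu+2|\epsilon_1/\epsilon_\mu|\le6\eta$. Thus, for every $t_{\rm comp}$,
\begin{equation}
|G_0-C|\le8\eta\int\frac{d^2k}{2\pi}\sum_{\lambda<\mu}|\Omega_{\lambda\mu}| .
\end{equation}

The effect of the higher terms is simplest for $\zeta\to\infty$. Then only $n_\lambda(z)-n_\mu(z)$ remains, with
\begin{equation}
n(z)=\frac12+\frac{2n-1}{2\sqrt{1-4un(1-n)}} .
\end{equation}
Truncating the sum rule at $m=0,1,2$ weights the Berry curvature of each band by
\begin{equation}
n,\qquad 3n^2-2n^3,\qquad 10n^3-15n^4+6n^5 .
\end{equation}
These are the purification polynomials of electronic structure theory \cite{McWeeny,Holas}. For the value $\eta\approx0.002$ reported in Ref.~\cite{SG}, they differ from $0$ or $1$ by at most about $2\times10^{-3}$, $1.2\times10^{-5}$ and $8\times10^{-8}$.

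Finitely many terms cannot give an exact plateau. By Eq.~\eqref{eq:w}, each $G_n$ is real analytic in $\gamma$ on $(0,\infty)$ and tends to zero as $\gamma\to\infty$. Hence no finite linear combination of the $G_n$ with constant coefficients equals a nonzero integer on an interval of refilling rates. The same argument applies to the coherent part of $G_0$ alone, also at $\zeta=\infty$.

\subsection{Incompatible hopping and disorder}

Now let $h$ be arbitrary and $g=\sqrt\gamma$. Let $\Pi(\bk)$ be the spectral projector of $\Gout$ on the target states. Assume that $\Gout\le\gamma_1$ on them and $\Gout\ge\gamma_2>\gamma_1$ on their complement. Only the part of $h$ that couples the two subspaces matters. With $b=\sup_\bk\|(1-\Pi)h\Pi\|$, we prove in Appendix~\ref{app:purity} that
\begin{equation}
T\le T_b\equiv\frac{4\gamma_1}{\gamma}+\frac{4\gamma}{\gamma_2}+\frac{16b^2}{\gamma\gamma_2}. \label{eq:Tb}
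\end{equation}
If $T_b<1$, the bound persists as $h$ is scaled to zero, where $Q=\Pi$. The sum rule then holds, with $C$ the Chern number of the target states. If $T_b<1/2$, this is also the Chern number of the steady state.

The bound is smallest for
\begin{equation}
\gamma=\sqrt{\gamma_1\gamma_2+4b^2},\qquad T_b=8\gamma/\gamma_2 .
\end{equation}
At $b=0$ this is the optimal refilling rate of Ref.~\cite{SG}. With this choice of $\gamma$, a sufficient condition for the sum rule is
\begin{equation}
\gamma_1\gamma_2+4b^2<\gamma_2^2/64 .
\end{equation}
For the model \eqref{eq:SG} with any amount of compatible hopping, incompatible hopping $t_{\rm inc}$, and on-site energies of modulus at most $W$, one has $b\le4|t_{\rm inc}|+W$. This covers both incompatible schemes (L and S) of Ref.~\cite{SG}. Disorder in the loss operators enters only through $\Pi$, $\gamma_1$ and $\gamma_2$.

\section{Conclusions}\label{sec:concl}

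The Chern number of a dissipatively prepared mixed state does not fix its Hall conductance. It does fix, exactly, a combination of the conductance and the correlations between Hall displacement and particle loss. The relation holds at small finite field, with disorder and weak interactions. For compatible hopping it holds at any hopping strength, up to the closing of the purity gap. Each additional cumulant improves the error bound by a factor that can be chosen arbitrarily close to the largest transmission probability between the reservoirs.

Our results concern the bulk, and we have not treated the edges of a finite sample. We have also not estimated the number of experimental runs needed for the higher cumulants. The proof requires that the two sides of the density matrix decouple when no atom is lost, so it does not cover dephasing that goes unrecorded. Whether a similar sum rule holds for strongly interacting, fractional states remains open.

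\appendix

\section{The tilted propagator}\label{app:prop}

In the Appendices, $B$ and $a$ denote positive constants with the dependence stated above Eq.~\eqref{eq:main}. Their values may change from line to line. We take $|u|=|1-z|\le1/\vartheta$ throughout.

\emph{Doubled fermions.} We use a form of third quantization \cite{Prosen}. Let $\Theta\rho=(-1)^{\hat n}\rho(-1)^{\hat n}$, with $\hat n$ the particle number, and define
\begin{equation}
\psi_{1i}\rho=a_i\rho,\quad \bar\psi_{1i}\rho=a_i^\dagger\rho,\quad
\psi_{2i}\rho=(\Theta\rho)a_i,\quad \bar\psi_{2i}\rho=\Theta(\rho a_i^\dagger).
\end{equation}
These obey canonical anticommutation relations. The state remains in the sector $\Theta=1$, where Eq.~\eqref{eq:tilt} becomes
\begin{equation}
\mathcal L=\bar\psi M\psi-\sigma+\mathcal W,\qquad
M=\begin{pmatrix}-Z_+&g_+^\dagger g_-\\ z\,l_-^\dagger l_+&Z_-^\dagger\end{pmatrix},\qquad
\sigma=\tr Z_-^\dagger+\tfrac12\tr(\Gin_++\Gin_-). \label{eq:M}
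\end{equation}
The interaction is
\begin{equation}
\mathcal W=-iU\sum_{i\ne j}v_{ij}\left[\bar\psi_{1i}\psi_{1i}\bar\psi_{1j}\psi_{1j}-(1-\bar\psi_{2i}\psi_{2i})(1-\bar\psi_{2j}\psi_{2j})\right]. \label{eq:W}
\end{equation}

The empty lattice is annihilated by $\psi_1$ and $\bar\psi_2$. The trace vanishes on the images of $\psi_1+\psi_2$ and $\bar\psi_1-\bar\psi_2$. Both are thus Slater determinants of the doubled fermions. At $U=0$ their overlap after the evolution is $F$. It is nonzero exactly when
\begin{equation}
\mathcal D=\partial_t-M(t),\qquad f_1(0)=0,\qquad f_1(\tau)+f_2(\tau)=0,
\end{equation}
has no zero mode $(f_1,f_2)$. In that case Wick's theorem holds for time-ordered products normalized by $F$ \cite{Balian}. The propagator $\langle\psi(t)\bar\psi(t')\rangle$ is the kernel of $S=\mathcal D^{-1}$. We also consider $\mathcal D$ on $L^2$ of the whole time axis.

\emph{Invertibility.} At $\chi=0$, in the variables $(f_1,f_1+f_2)$,
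\begin{equation}
\mathcal D=\begin{pmatrix}\partial_t+X&-\Gin\\ u\Gout&\partial_t-X^\dagger\end{pmatrix}. \label{eq:D}
\end{equation}
Let $R=(\partial_t+X)^{-1}$ now be the retarded inverse. Its kernel is bounded in norm by $e^{-\gamma_d(t-t')/2}$. With the given boundary conditions, the lower diagonal entry has inverse $-R^\dagger$. Eliminating $f_1$ reduces the inversion of $\mathcal D$ to that of $1-uA^\dagger A$, where $A=lRg^\dagger$ now acts on functions of time.

The operator $A$ on $[0,\tau]$ is a compression of the one on the whole axis, so it suffices to bound the latter. Let $A^{(s)}$ be this operator with $\bk$ frozen at $\bk(s)$. By Fourier transformation, $\|A^{(s)}\|\le\sqrt T$. Let $\pi_s$ restrict to times in $[s,s+\ell]$, and set
\begin{equation}
\tilde A=\frac1\ell\int ds\,\pi_sA^{(s)}\pi_s .
\end{equation}
Since $\int ds\,\pi_s=\ell$, the Cauchy--Schwarz inequality gives $\|\tilde A\|\le\sqrt T$. Within one window, $l$, $g$ and $X$ vary by at most $B|E|\ell$. Duhamel's formula then gives
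\begin{equation}
\|A(t,t')-\tilde A(t,t')\|\le B\left(\ell^{-1}+|E|\ell\right)(1+|t-t'|)\,e^{-\gamma_d|t-t'|/2}.
\end{equation}
Choosing $\ell=|E|^{-1/2}$ and integrating over $t-t'$, we find $\|A\|\le\sqrt T+B|E|^{1/2}$. The same bound holds for $A'=gRl^\dagger$.

Choose $E_0$ so that $\|A\|^2$ and $\|A'\|^2$ are at most $(T+\vartheta)/2$. The Neumann series for $(1-uA^\dagger A)^{-1}$ then converges. Hence $S$ is analytic in $z$ and $\|S\|\le B$, uniformly in $L$, $\tau$, $\bk$ and $E$. A small $\chi$ changes $\mathcal D$ by $O(\chi)$ in norm, so this remains true for small $\chi$.

On the whole axis, Eq.~\eqref{eq:unitarity} holds for the time-dependent operators as well. It shows that $A_0=1-gRg^\dagger$ is invertible. Therefore
\begin{equation}
\partial_t+Z=(\partial_t+X)(1-Rg^\dagger g)\quad\text{is invertible.} \label{eq:Zinv}
\end{equation}

\emph{Kernel bounds.} In the variables of Eq.~\eqref{eq:D}, write $\mathcal D={\rm diag}(\partial_t+1,\partial_t-1)-\mathcal V$. Here $\mathcal V$ is bounded, local in time and of finite range. Then
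\begin{equation}
S=S_0+S_0(\mathcal V+\mathcal VS\mathcal V)S_0,\qquad
S_0(t,t')=e^{-|t-t'|}\,{\rm diag}(1_{t>t'},-1_{t\le t'}). \label{eq:S}
\end{equation}
The value at equal times corresponds to normal ordering. The rows and columns of $S_0$ have bounded $L^2$ norm. The second term of $S$ is therefore a Gram kernel: its entries are inner products of vectors of norm at most $B$. In particular, $S$ is bounded pointwise.

Decay follows from the Combes--Thomas argument \cite{CT}. Let $x$ comprise time, site and component, and let $d(x,x')=|t-t'|+|\mathbf r-\mathbf r'|$. Conjugating $\mathcal D$ by $e^{a\varphi}$, with $\varphi$ bounded and $1$-Lipschitz, preserves the boundary conditions and changes $\mathcal D$ by $O(a)$ in norm. For small $a$ the pointwise bound thus holds for the conjugated kernel too. Taking for $\varphi$ a truncation of $d(\cdot,x')$ gives
\begin{equation}
|S(x,x')|\le Be^{-a\,d(x,x')}. \label{eq:decay}
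\end{equation}

We also use the determinant bound of Pedra and Salmhofer \cite{PS}. It applies to a kernel that is a finite sum of Gram kernels with bounded vectors, each possibly multiplied by a strict or weak time-ordering step function. It states that for all points $x_i,x'_j$ and unit vectors $e_i,e'_j$,
\begin{equation}
\left|\det\big[\langle e_i,e_j'\rangle S(x_i,x_j')\big]_{i,j=1}^n\right|\le B^n, \label{eq:det}
\end{equation}
where $B$ depends only on the number of terms and the norms of the Gram vectors. Eq.~\eqref{eq:S} has this form, because $e^{-|t-t'|}$ is positive definite. Returning to the original variables changes only the constants.

Finally, let $\varphi(t)$ be a Lipschitz cutoff that vanishes outside $(0,\tau)$ and equals $1$ on $[1,\tau-1]$. For a source time in $[1,\tau-1]$, the finite and infinite propagators satisfy $\varphi S_\infty=S_\tau+S_\tau\dot\varphi S_\infty$. By Eq.~\eqref{eq:decay}, they agree up to terms exponentially small in the distance from $t=0$ and $t=\tau$.

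\section{Long-time limit and interactions}\label{app:tree}

\emph{Convergence.} Let $\mathcal J=i\partial_\chi\mathcal L|_{\chi=0}$, which is a constant plus a sum of local quadratic terms. Then $i\partial_\chi\ln F=\int_0^\tau dt\,\langle\mathcal J(t)\rangle$, and
\begin{equation}
\langle\mathcal J(t)\rangle=\sum_{p\ge0}\frac1{p!}\int dt_1\cdots dt_p\,
\langle\mathcal J(t);\mathcal W(t_1);\dots;\mathcal W(t_p)\rangle_0 , \label{eq:series}
\end{equation}
where the expectations on the right are connected and taken at $U=0$.

We bound them with the fermionic tree formula \cite{GK,Les,DRS}. Related expansions have been used for equilibrium Hall conductivities \cite{GMP} and in the Keldysh setting \cite{AS}. The formula writes the connected expectation of $p+1$ even normal-ordered monomials as a signed sum. The sum runs over choices of $p$ contractions that join the monomials into a tree. Each term is the product of these $p$ propagators and a probability average of determinants of the form \eqref{eq:det}, built from the remaining fields.

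Our monomials have at most four fields, so there are at most $(p+1)^{p-1}24^{p+1}\le B^{p+1}p!$ choices. Each determinant is at most $B^{p+1}$. Summing over positions and times along the tree, using Eq.~\eqref{eq:decay}, costs $B^p$. The $p$th term of Eq.~\eqref{eq:series} is therefore bounded by
\begin{equation}
L^2B\,(B|U|)^p . \label{eq:treebound}
\end{equation}
This remains true if the integrand is weighted by $e^{ad/2}$, with $d$ the length of the tree.

For $|U|\le U_0$ the series converges uniformly. So does the series for $\ln[F/F|_{U=0}]$ at each finite $\tau$. Since $F$ is entire in $U$, it follows that $F\neq0$ and that Eq.~\eqref{eq:series} is valid for these $U$.

By dominated convergence we may replace $S_\tau$ by $S_\infty$ as $t\to\infty$ and $\tau-t\to\infty$, uniformly in $z$ and $\bk$. On the whole axis a shift of time is a shift of $k_x$, which the average absorbs. Hence
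\begin{equation}
J(z)=L^{-2}\,\overline{\langle\mathcal J(0)\rangle}_\infty . \label{eq:Jinf}
\end{equation}
The limit \eqref{eq:J} is uniform, so $J$ is analytic and bounded in the disk \eqref{eq:disk}. Its Taylor coefficients are the limits of the finite-time cumulant rates.

The field enters Eq.~\eqref{eq:Jinf} only through $S$. The resolvent identity and Eq.~\eqref{eq:decay} give $\partial_ES=S\,(t\,\partial_xM)\,S$ for the kernels. Differentiating a term of Eq.~\eqref{eq:series} thus adds one quadratic vertex, weighted by its time $t$. This time is at most the length of the tree, so the weighted form of Eq.~\eqref{eq:treebound} applies. The differentiated series converges uniformly, and $\partial_EJ$ is also analytic and bounded in the disk.

\emph{The point $z=0$ without interactions.} At $z=0$ the matrix $M$ is block upper triangular. By Eq.~\eqref{eq:Zinv}, so is $S$ on the whole axis:
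\begin{equation}
S_{21}=0,\qquad S_{11}=(\partial_t+Z_+)^{-1},\qquad S_{22}=(\partial_t-Z_-^\dagger)^{-1}. \label{eq:tri}
\end{equation}
Set $\chi=0$. For any vector $f_0$, the function $S_{11}(t,0)f_0$ solves $\dot f=-Zf$ for $t\ne0$, decays in both directions, and jumps by $f_0$ at $t=0$. Thus every vector is the sum of a forward-decaying and a backward-decaying initial value. The sum is direct because $\partial_t+Z$ is injective. The projector of Sec.~\ref{sec:cond} is therefore
\begin{equation}
Q_E(\bk)=-S_{11}(0^-,0).
\end{equation}
Its smoothness in $\bk$ and continuity in $E$ follow from the resolvent identity and Eq.~\eqref{eq:decay}. At time $t$ the projector is $Q_E(\bk+Et\hat x)$, which gives Eq.~\eqref{eq:transport}.

Since $S_{22}=-S_{11}^\dagger$, we have $-S_{22}(0^-,0)=1-Q_E^\dagger$. The diagonal blocks of $\partial_\chi M$ are $-\frac12\partial_yZ$ and $-\frac12\partial_yZ^\dagger$, and $\partial_\chi\sigma=-\frac12\tr\partial_yZ^\dagger$. All matrices being triangular, we get
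\begin{equation}
\langle\mathcal J(0)\rangle_0=-\tfrac i2\tr\left[\partial_yZ\,Q_E+\partial_yZ^\dagger(1-Q_E^\dagger)-\partial_yZ^\dagger\right]
={\rm Im}\,\tr(\partial_yZ\,Q_E).
\end{equation}
This is Eq.~\eqref{eq:J0} at $U=0$.

\emph{Absence of interaction corrections.} For $p\ge1$, $z=0$ and small $\chi$, define
\begin{equation}
\Phi_p(\bk,\chi)=\frac1{p!}\int dt_2\cdots dt_p\,\langle\mathcal W(0);\mathcal W(t_2);\dots;\mathcal W(t_p)\rangle_0 .
\end{equation}
Applying $i\partial_\chi$ inserts a vertex $\mathcal J(t)$, integrated over $t$. Under the $\bk$ average we may shift all times so that this vertex is at $t=0$. The $p$th term of $L^2J(0)$ is therefore $i\partial_\chi\overline{\Phi_p}$ at $\chi=0$.

Each monomial of Eq.~\eqref{eq:W} contains only one of the two species and conserves its number. In any Feynman graph for $\Phi_p$, the numbers of lines $S_{12}$ and $S_{21}$ are thus equal. Since $S_{21}=0$, every nonzero connected graph involves a single species. By Eq.~\eqref{eq:tri},
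\begin{equation}
\Phi_p(\bk,\chi)=\Phi_p^{(1)}(\bk+\chi\hat y/2)+\Phi_p^{(2)}(\bk-\chi\hat y/2).
\end{equation}
Both functions are gauge invariant, and hence periodic in $\bk$. The average $\overline{\Phi_p}$ does not depend on $\chi$, so every term with $p\ge1$ vanishes. As the series converges, $J(0)$ is independent of $U$. This completes the proof of Eqs.~\eqref{eq:main} and \eqref{eq:error}.

\section{Purity gap and transmission bound}\label{app:purity}

We first prove statement (ii) of Sec.~\ref{sec:top}. For a unit vector $f_0$, let $f(t)=e^{-X^\dagger t}f_0$ for $t\ge0$. Denote the $L^2$ norms on positive and negative times by $\|\cdot\|_\pm$. Solving the steady state equation gives
\begin{equation}
\langle f_0,Pf_0\rangle=\|gf\|_+^2,\qquad\langle f_0,(1-P)f_0\rangle=\|lf\|_+^2 .
\end{equation}

If $f_0\in{\rm Ran}\,Q^\dagger$, extend $f$ to $t<0$ by $e^{-Z^\dagger t}f_0$, which decays. Then $(\partial_t+X^\dagger)f=1_{t<0}\,g^\dagger gf$ on the whole axis. By Fourier transformation and $\|A'\|^2\le T$,
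\begin{equation}
\|lf\|_+^2+\|lf\|_-^2\le T\|gf\|_-^2 .
\end{equation}
For $t<0$ we have $\partial_t|f|^2=|gf|^2-|lf|^2$, so $\|gf\|_-^2=1+\|lf\|_-^2$. It follows that $\langle f_0,(1-P)f_0\rangle\le T$.

If $f_0\in\ker Q$, extend $f$ by $e^{Zt}f_0$ instead. Then $(\partial_t+X^\dagger)f=1_{t<0}\,l^\dagger lf$. The same argument with $l$ and $g$ exchanged gives $\langle f_0,Pf_0\rangle\le T$.

These two subspaces are orthogonal complements. Let $\tilde Q$ be the orthogonal projector on ${\rm Ran}\,Q^\dagger$. For $0\le s\le1$, the quadratic form of $sP+(1-s)\tilde Q$ is at least $1-T$ on ${\rm Ran}\,\tilde Q$ and at most $T$ on its complement. For $T<1/2$, the min-max principle excludes eigenvalues in $(T,1-T)$. Thus $P$ has the Chern number of $\tilde Q$. Finally, $Q$ and $\tilde Q$ have the same kernel, so $sQ+(1-s)\tilde Q$ is a path of projectors, and this Chern number is $C$.

We now prove Eq.~\eqref{eq:Tb}, for which we may assume $T_b\le1$. Let $(X-i\omega)f=\sqrt\gamma\,\phi$, so that $A\phi=lf$. Use indices $j=1,2$ for the components along $\Pi$ and $1-\Pi$. Set $x_j=|f_j|$ and $\Lambda_j=\langle f_j,\Gout f_j\rangle$, so that $|A\phi|^2=\Lambda_1+\Lambda_2$. Taking real parts,
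\begin{equation}
2\sqrt\gamma\,{\rm Re}\langle f_j,\phi_j\rangle=\Lambda_j+\gamma x_j^2+(-1)^jY,\qquad|Y|\le2bx_1x_2 ,
\end{equation}
where $Y=2\,{\rm Re}\,i\langle f_2,hf_1\rangle$. Now use $|\phi_j-\beta_j\sqrt\gamma f_j|^2\ge0$, with $\beta_1=1/2$ and $\beta_2=2/T_b$. This gives
\begin{equation}
|\phi|^2-\frac{|A\phi|^2}{T_b}\ge
\frac{\gamma}{4T_b}\Big(T_b-\frac{4\gamma_1}\gamma\Big)x_1^2
+\frac{\gamma_2}{T_b^2}\Big(T_b-\frac{4\gamma}{\gamma_2}\Big)x_2^2-\frac{4b}{T_b}x_1x_2 .
\end{equation}
By the definition of $T_b$, both brackets are nonnegative and their product is at least $16b^2T_b/(\gamma\gamma_2)$. The product of the two diagonal coefficients is then at least $(2b/T_b)^2$. The right side is therefore nonnegative, and $T\le T_b$.

\section{Weights for compatible hopping}\label{app:comp}

Up to an irrelevant constant, $h=\zeta K$. At $\chi=0$ the matrix $M$ acts on band $\lambda$ as
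\begin{equation}
M_\lambda=-i\zeta\epsilon_\lambda+\begin{pmatrix}-d_\lambda&\gamma\\ z\epsilon_\lambda^2&d_\lambda\end{pmatrix},\qquad d_\lambda=\tfrac12(\epsilon_\lambda^2-\gamma).
\end{equation}
Its eigenvalues are $-i\zeta\epsilon_\lambda+s\kappa_\lambda$, with $s=\pm$. The corresponding projectors are
\begin{equation}
\mathcal Q^s_\lambda=\frac1{2s\gamma\kappa_\lambda}\begin{pmatrix}\gamma\\ s\xi_\lambda^s\end{pmatrix}\begin{pmatrix}s\xi_\lambda^{-s}&\gamma\end{pmatrix},
\qquad\xi^+_\lambda\xi^-_\lambda=z\gamma\epsilon_\lambda^2 .
\end{equation}

As in Appendix~\ref{app:tree}, $\mathcal Q=-S(0^-,0)$ is a projector, and it obeys $E\partial_x\mathcal Q=[M,\mathcal Q]$. At $E=0$ it equals $\mathcal Q_\lambda^+$ on each band, so $(\partial_x\mathcal Q)_{\lambda\mu}=(\partial_xK)_{\lambda\mu}(\mathcal Q_\lambda^+-\mathcal Q_\mu^+)/\Delta$. The first-order change of a projector connects only opposite values of $s$. Hence, for $\lambda\neq\mu$,
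\begin{equation}
\delta\mathcal Q_{\lambda\mu}=E\,\frac{(\partial_xK)_{\lambda\mu}}{\Delta}\sum_s\frac{\mathcal Q_\lambda^s\mathcal Q_\mu^{-s}}{\Sigma-is\zeta\Delta}.
\end{equation}
The current changes by $i\tr(\partial_\chi M\,\delta\mathcal Q)$. With $\bar\epsilon=(\epsilon_\lambda+\epsilon_\mu)/2$, Eq.~\eqref{eq:M} gives
\begin{equation}
(\partial_\chi M)_{\mu\lambda}=(\partial_yK)_{\mu\lambda}\,\mathcal N,\qquad
\mathcal N=\frac12\begin{pmatrix}-i\zeta-\bar\epsilon&0\\-z\Delta&i\zeta-\bar\epsilon\end{pmatrix}.
\end{equation}
The pair $(\lambda,\mu)$ thus contributes $iE(\partial_xK)_{\lambda\mu}(\partial_yK)_{\mu\lambda}\tilde w_{\lambda\mu}/\Delta^2$, where
\begin{equation}
\tilde w_{\lambda\mu}=\sum_s\frac{\Delta\tr(\mathcal N\mathcal Q_\lambda^s\mathcal Q_\mu^{-s})}{\Sigma-is\zeta\Delta}.
\end{equation}
Multiplying out, and using $\bar\epsilon\Delta=d_\lambda-d_\mu$,
\begin{equation}
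\Delta\tr(\mathcal N\mathcal Q_\lambda^s\mathcal Q_\mu^{-s})=\frac{s(\xi_\lambda^{-s}-\xi_\mu^{-s})}{8\kappa_\lambda\kappa_\mu}
\left[(\Sigma-is\zeta\Delta)(\xi_\lambda^s+\xi_\mu^s)-2(\xi_\lambda^s\xi_\mu^s+z\gamma\epsilon_\lambda\epsilon_\mu)\right].
\end{equation}
The first term in the bracket contributes $n_\lambda(z)-n_\mu(z)$ to $\tilde w_{\lambda\mu}$.

The terms with $\lambda=\mu$ are proportional to $\partial_x\epsilon_\lambda\,\partial_y\epsilon_\lambda$ and drop out of the antisymmetric response. The remaining terms give Eq.~\eqref{eq:Gz} with $w_{\lambda\mu}=(\tilde w_{\lambda\mu}-\tilde w_{\mu\lambda})/2$, which is Eq.~\eqref{eq:w}.

At $z=1$ we have $\xi^+_\lambda=\epsilon_\lambda^2$ and $\xi_\lambda^-=\gamma$, and so
\begin{equation}
\tilde w_{\lambda\mu}=(n_\lambda-n_\mu)\,\frac{i\zeta\Delta+\Delta^2/2}{\Sigma+i\zeta\Delta}.
\end{equation}
The two terms in the numerator correspond to $\partial_yh$ and $V_l$ in Eq.~\eqref{eq:c0}. The real part is Eq.~\eqref{eq:w1}.

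\end{document}
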